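\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\P}{\mathfrak{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
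\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Kum}{K^{\mathrm{Kum}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\inv}{inv}

\title[$\Sha(A/K){[\P^\infty]}$ and indivisible Heegner points]{The structure of $\Sha(A/K){[\P^\infty]}$ for $\GL_2$-abelian varieties with an indivisible Heegner point}
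\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a modular abelian variety of $\GL_2$-type over a totally real field $F$, let $K/F$ be a CM extension and let $y_K\in A(K)$ be a Heegner point which is not divisible by a prime $\P$ of $\End_F(A)$. Assuming only that $A[\P]$ has no trivial constituent over $K$, we determine the module $\Sha(A/K)[\P^\infty]$ in terms of local invariants of the isogenies of $A$. It vanishes whenever $A[\P]$ is irreducible over $F$, even for $\P\mid 2$, and an explicit example shows that it need not vanish otherwise. This gives the definitive form, for such $\P$, of a theorem of Mastella, Matar and Zerman. We deduce it from a bound for $\Sha(A/K)$ which holds at every prime, and we give an application to anticyclotomic Iwasawa theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $F$-simple quotient of the Jacobian of a Shimura curve $N_H^\ast$ over a totally real field $F$, such that $\End_F(A)$ is the ring of integers $\cO_E$ of a totally real field $E$ of degree $\dim A$. Let $K/F$ be a CM extension. A CM point of $N_H^\ast$ gives a Heegner point $y_K\in A(K)$, as we recall in Section \ref{sec:heegner}. Fix a prime $\P$ of $E$ above $p$, put $\cO=\cO_{E,\P}$ and write $\ell(\cdot)$ for the length of an $\cO$-module.

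For elliptic curves over $\Q$, Kolyvagin \cite{Kol} showed that $y_K\notin pA(K)$ forces $\Sha(A/K)[p^\infty]=0$ if $p$ is odd and the Galois image is large (see also \cite{Gro}). Matar and Nekov\'a\v{r} \cite{MN} proved this when $A[p]$ is irreducible. Mastella, Matar and Zerman recently obtained the following generalisation.

\begin{theorem}[{\cite[Theorem 1.3]{MMZ}}]\label{th:MMZ}
Suppose that $p\nmid 2[\cO_K^\times:\cO_F^\times]$, that $A$ has a polarisation of degree prime to $p$ and that $A[\P]$ is an absolutely simple $G_K$-module. If $\P$ is not principal, exclude also certain dihedral images of $G_K$. If $y_K\notin\P A(K)$, then $A(K)\otimes\cO=\cO y_K\cong\cO$ and $\Sha(A/K)[\P^\infty]=0$.
\end{theorem}

One may hope that the hypotheses on $\P$ are artefacts of the proof. We show that all of them can be removed, except that isogenies give a real obstruction, which we compute exactly.

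A \emph{$\P$-isogeny} $\phi\colon A\to A'$ is the quotient by a finite $G_F$-stable $\cO$-submodule of $A[\P^\infty]$, possibly zero. For a place $v$ of $K$, let $\phi_v\colon A(K_v)\to A'(K_v)$ be the induced map. Put
\[
k(\phi)=\ell(\ker\phi),\qquad r(\phi)=\sum_v\bigl(\ell(\coker\phi_v)-\ell(\ker\phi_v)\bigr),
\]
where $v$ runs over all places of $K$. The integer $r(\phi)$ can be read off from the N\'eron models, see \eqref{eq:r}. Consider the assumption
\begin{equation}\label{ass:triv}
\text{no Jordan--H\"older factor of the $G_K$-module $A[\P]$ is trivial.}\tag{no-triv}
\end{equation}

\begin{theorem}\label{th:structure}
Let $\P$ be any prime satisfying \eqref{ass:triv}. If $y_K\notin\P A(K)$, then $A(K)\otimes\cO=\cO y_K\cong\cO$ and, for every $j\ge0$,
\[
\ell\bigl(\Sha(A/K)[\P^j]\bigr)=\max_{k(\phi)\le j}\bigl(r(\phi)-k(\phi)\bigr),
\]
where $\phi$ runs over the $\P$-isogenies of $A$. In particular, $\Sha(A/K)[\P^\infty]=0$ if and only if $r(\phi)\le1$ for every $\phi$ whose kernel is a line in $A[\P]$.
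\end{theorem}

These lengths determine the isomorphism class of $\Sha(A/K)[\P^\infty]$. If there is no stable line, we obtain the following statement, which contains Theorem \ref{th:MMZ} and \cite[Corollary 1.4]{MMZ}.

\begin{corollary}\label{cor:vanishing}
Let $\P$ be any prime such that $A[\P]$ is a simple $(\cO_E/\P)[G_F]$-module. If $y_K\notin\P A(K)$, then $A(K)\otimes\cO=\cO y_K\cong\cO$ and $\Sha(A/K)[\P^\infty]=0$.
\end{corollary}

The obstruction does occur, so the remaining hypothesis of the corollary cannot be dropped.

\begin{theorem}\label{th:example}
Let $A/\Q$ be the twist by $\Q(\sqrt{17})$ of the elliptic curve $y^2+xy=x^3-10055x-390309$ and let $K=\Q(\sqrt{-187})$. Then $A(K)[5]=0$ and there is a Heegner point $y_K\notin5A(K)$, but $\Sha(A/K)[5^\infty]\cong(\Z/5\Z)^2$.
\end{theorem}

Theorem \ref{th:structure} comes from a bound which allows any index and any prime. For a finite prime $v$ of $K$, let $\Tam_v(A)$ be the length of the $\P$-part of the group of rational components of the N\'eron fibre at $v$. Let $S_0$ be a finite set, possibly empty, of primes of $F$ which split in $K$, such that
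\begin{equation}\label{ass:S0}
\text{if $p=2$, $F\neq\Q$ and $A(F)[\P]\ne0$, then $S_0$ contains no prime above $2$.}\tag{$S_0$}
\end{equation}
Let $\Tam_{S_0}(A)$ be the sum of the $\Tam_v(A)$ over the primes of $K$ above $S_0$. Put $m(A)=\ell\bigl((A(K)\otimes\cO)/\cO y_K\bigr)$, and let $u_0$ be the unit index in the norm relation \eqref{eq:norm}.

\begin{theorem}\label{th:bound}
Suppose that $y_K$ is not torsion. Then, for every prime $\P$,
\[
\ell\bigl(\Sha(A/K)[\P^\infty]\bigr)\le 2m(A)-2\ord_\P(u_0)+\max_{\phi\colon A\to A'}\bigl(r(\phi)-k(\phi)-\Tam_{S_0}(A')\bigr).
\]
The maximum equals $-\Tam_{S_0}(A)$ if $A[\P]$ is a simple $G_F$-module, and also if $F=\Q$ and $S_0$ contains all the primes of bad reduction.
\end{theorem}

Over totally real fields, Howard \cite[Theorem A]{How} proved the bound $2m(A)$ under a big image assumption. Nekov\'a\v{r} \cite{Nek07} proved finiteness in general, with error terms, and Li \cite{Li} obtained an exact formula for certain elliptic curves and ordinary primes, conditionally on a main conjecture. More is known for elliptic curves over $\Q$. Tamagawa numbers appear in \cite{Jet} and \cite{BCGS}, good Eisenstein primes are treated in \cite{CGLS}, and the full Birch and Swinnerton-Dyer formula in rank at most one has been announced in \cite{Ope}. For classical Heegner points on elliptic curves over $\Q$, our bound would follow from that formula and the Gross--Zagier theorem. We do not use it. We prove no converse: we do not show that a small $\Sha(A/K)$ makes $y_K$ indivisible. When \eqref{ass:triv} fails we obtain only the upper bound.

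The proof uses no derivative classes. We deform the Tate module along ring class characters of split prime conductor and pass to the limit along an ultrafilter. A commutator computation then shows that, with enough variables, the Selmer rank does not jump along divisors of characteristic zero. Tame deformations and this use of commutators are due to \cite{Ope}. They were developed by Fan and Wan and by Xu \cite{Xu} over cyclotomic towers, for odd $p$ and absolutely irreducible residual representations (see \cite[\S\S1.5, 1.7]{Xu} for the history). Ultrafilters were applied to Heegner points by Sweeting \cite{Swe}. The main difficulty in our setting is the divisor of characteristic $p$, along which the rank really can jump. We show that a jump always points to an isogeny, and that following these isogenies leads to a variety without a jump.

Finally, we strengthen \cite[Theorem 1.5]{MMZ}. Let $\p\mid p$ be a prime of $F$ which is allowed as a conductor (Section \ref{sec:heegner}). Put $\varepsilon(\p)=1$ if $\p$ splits in $K$ and $\varepsilon(\p)=-1$ if it is inert. Let $K_\infty$ be any multi-$\Z_p$-extension of $K$ inside $\bigcup_nK(x(\p^n))$.

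\begin{theorem}\label{th:iwasawa}
In the setting of Corollary \ref{cor:vanishing}, suppose that $y_K\notin\P A(K)$ and $a_\p\not\equiv0,1,\varepsilon(\p)\bmod\P$. Then, for every finite subextension $L$ of $K_\infty/K$, we have $\Sha(A/L)[\P^\infty]=0$. Moreover $A(L)\otimes\cO$ is free of rank one over $\cO[\Gal(L/K)]$, and is generated by traces of Heegner points of $\p$-power conductor.
\end{theorem}

There is no condition on the size of $p$, on $[K(x):K]$, on $F_\p(\mu_p)$, on Tamagawa numbers, or at the other primes of $F$ and $E$ above $p$.

\subsection{Outline of the paper}
Section \ref{sec:av} contains the duality results that we need. Section \ref{sec:modular} recalls the Heegner points and constructs the auxiliary characters. The main argument is in Section \ref{sec:core}. In Section \ref{sec:residual} we deduce Theorems \ref{th:structure} and \ref{th:bound} and work out the example. Section \ref{sec:iwasawa} proves Theorem \ref{th:iwasawa}.

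\subsection{Notation and assumptions}
Let $\pi$ be a uniformiser of $\cO$ and $\F=\cO/\pi$. We write $N^\vee$ for the Pontryagin dual of a module $N$, and $A^\vee$ for the dual abelian variety. Tensor products of groups of points are over $\cO_E$. Fix a complex conjugation $\tau\in G_F$, and put $g^\tau=\tau g\tau$ and $\bar v=\tau v$. Fix a generator $(\zeta_{p^\nu})_\nu$ of $\Z_p(1)$, which we use to trivialise Tate twists. The prime $p=2$ is allowed throughout.

\section{Abelian varieties and arithmetic groups}\label{sec:av}

\subsection{The Weil pairing}
Put $T=T_\P A$, $V=T[1/p]$, $W=V/T$ and $\bar T=T/\pi T$, and let $\rho$ be the action of $G_F$ on $T$. The Rosati involutions are trivial on $E$, so every element of the invertible $\cO_E$-module $\Hom_F(A,A^\vee)$ is symmetric and $\cO_E$-linear. Fix an element $\Theta$ outside $\P\Hom_F(A,A^\vee)$. Its Weil pairing, made $\cO$-bilinear as in \cite[\S2.4]{MMZ}, is an alternating $G_F$-equivariant pairing
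\[
e\colon T\times T\to\cO(1).
\]
It is non-zero modulo $\pi$, because $\Theta$ does not kill $A[\P]$. As $T$ has rank two, it is perfect.

\subsection{Isogenies}
The $\P$-isogenies $\phi\colon A\to A'$ correspond to the $G_F$-stable lattices $T'\supseteq T$. Let $k=k(\phi)$ and let $\hat\phi\colon A'\to A/A[\P^k]$ be the natural map. The dual of $T'$ under $e$ is $\pi^kT'$, so $\hat\phi$ is the dual of $\phi$ up to isogenies prime to $\P$. By \cite[Lemma 3.8]{Sch},
\begin{equation}\label{eq:r}
r(\phi)=\ell(\coker\Lie\phi)-[F:\Q]\,k(\phi)+\sum_{v\nmid\infty}\bigl(\Tam_v(A')-\Tam_v(A)\bigr),
\end{equation}
where $\Lie\phi$ is the map on the Lie algebras of the N\'eron models over $\cO_K$. The function $r$ is additive in compositions and vanishes on $A\to A/A[\P]$.

\begin{lemma}\label{lem:isogeny}
Suppose that $y_K$ is not torsion, that $A(K)$ has $\cO_E$-rank one and that $\Sha(A/K)$ is finite. Define $m(A')$ by means of the point $\phi(y_K)$. Then
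\begin{align*}
\ell\bigl(\Sha(A/K)[\P^\infty]\bigr)-\ell\bigl(\Sha(A'/K)[\P^\infty]\bigr)&=\ell\bigl(\Sha(A/K)[\phi]\bigr)-\ell\bigl(\Sha(A'/K)[\hat\phi]\bigr)\\
&=r(\phi)+k(\phi)-2\bigl(m(A')-m(A)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first equality follows from the Cassels--Tate pairing. The formula of Cassels and Tate \cite[I, (7.3.1)]{Mil} for the Selmer groups of dual isogenies reads
\[
\bigl(\ell(\Sel_\phi)-\ell(A(K)[\phi])\bigr)-\bigl(\ell(\Sel_{\hat\phi})-\ell(A'(K)[\hat\phi])\bigr)=r(\phi).
\]
The first bracket is $\ell(\Sha(A/K)[\phi])+m(A')-m(A)$. The second is $\ell(\Sha(A'/K)[\hat\phi])+k(\phi)+m(A)-m(A')$.
\end{proof}

\subsection{The Cassels--Tate pairing}
For the rest of this section, $L/K$ is a finite abelian $p$-extension which is Galois over $F$, such that $\tau$ acts by inversion on $G=\Gal(L/K)$. Put $R=\cO[G]$.

\begin{lemma}\label{lem:CT}
The quotient of $\Sha(A/L)[\P^\infty]$ by its divisible part has a perfect $\Q_p/\Z_p$-valued pairing such that $[\alpha x,y]=[x,\alpha y]$ and $[x,\alpha x]=0$ for all $\alpha\in R$.
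\end{lemma}

\begin{proof}
Put $[x,y]=\langle x,\Theta\tau y\rangle$, where $\langle\,,\rangle$ is the Cassels--Tate pairing. Only the last property needs proof. By linearity in $\alpha$, it suffices to show that $\langle x,\Theta'sx\rangle=0$ for all $\Theta'\in\Hom_F(A,A^\vee)$ and $s\in\tau G$. The element $s$ is an involution. The Weil restriction of $A$ from $L$ to $L^s$ is the form of $A\times A$ on which $s$ exchanges the factors. The pullback of the Poincar\'e bundle by $1\times\Theta'$ is invariant under the exchange, so it descends to this form. The associated map to the dual variety induces $\Theta's$ on $\Sha(A/L)$. By Tate's theorem \cite[Theorem 3.3]{Tat}, the Cassels--Tate pairing attached to a rational line bundle is alternating.
\end{proof}

\subsection{Selmer groups and duality}\label{sec:selmer}
Let $S\supseteq S_0$ be a finite set of primes of $F$ which contains those above $p$, those of bad reduction and those ramified in $K$. Let $\cQ$ be a non-empty finite set of split primes outside $S$. Assume that $L/K$ is unramified outside $\cQ$ and that the primes above $S\smallsetminus S_0$ split completely in $L/K$. Above each prime of $S_0\cup\cQ$ we \emph{mark} one prime of $K$.

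Let $\chi\colon G_K\to G$ be the projection. For an $R$-module $N$, let $T_N=T\otimes_\cO N$, with action $\rho\otimes\chi$. Shapiro's lemma gives $H^1(K,T_R)=H^1(L,T)$; it inverts the action of $G$, which will be immaterial. Let $A_v\subseteq H^1(K_v,T_R)$ be the $\P$-adic completion of $\bigoplus_{w\mid v}A(L_w)$. Define $U_v\subseteq A_v$ as follows:
\begin{itemize}
\item $U_v=A_v$ if $v$ lies above $S\smallsetminus S_0$;
\item $U_v$ consists of the points reducing to the identity component, if $v$ is marked and above $S_0$;
\item $U_v=0$ if $v$ is marked and above $\cQ$.
\end{itemize}
These $G$-modules are cohomologically trivial, in the second case by Lang's theorem \cite[\S4]{Maz}. (Such conditions are also used in \cite{BM}.) Let $D$ be the finite $R$-module $\bigoplus_{v\text{ marked}}A_v/U_v$.

If $b$ is a cocycle with values in $T_N$, then $b^\tau(g)=\tau b(g^\tau)$ is a cocycle for $\rho\otimes\chi^{-1}$. Hence, for finite $N$, the expression $\inv_v(a\cup b^\tau)$ formed with $e$ is a perfect pairing between $H^1(K_v,T_{N^\vee})$ and $H^1(K_{\bar v},T_N)$. Define $\Sel(N)\subseteq H^1(K,T_N)$ by the following local conditions. Where $U_v$ is defined, take the image of $U_v\otimes_RN$. At the conjugate of a marked prime $v$, take the orthogonal complement of the condition for $N^\vee$ at $v$. Elsewhere take the unramified classes. For $N=R$ and $N=R^\vee$, pass to the limit.

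The condition at $v$ depends only on $N$ as a module over the decomposition group. If $N$ is a finite $R$-algebra and $a$, $b$ satisfy the conditions at $v$, $\bar v$, then $a\cup b^\tau=0$ in $H^2(K_v,N(1))$. This follows by applying all the $R$-linear maps $N\to N^\vee$ to $a$.

\begin{proposition}\label{prop:matrix}
There is a square matrix $M$, say of size $s$, with entries in the maximal ideal of $R$ and with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $M^t=ZMZ'$ for some invertible matrices $Z,Z'$.
\item There is an exact sequence, functorial in $N$,
\[
0\to H^0(K,T_N)\to\Hom_R(D^\vee,N)\to\ker(M\mid N^s)\to\Sel(N)\to0.
\]
\item If $S_{\P^\infty}(A/L)\subseteq H^1(L,T)$ is the compact Selmer group, there is an exact sequence
\[
0\to\Sel(R)\to S_{\P^\infty}(A/L)\to D\to\Sel(R^\vee)^\vee\to\Sel_{\P^\infty}(A/L)^\vee\to0.
\]
\end{enumerate}
The image of $M$ has the same properties for every subextension of $L/K$, with the same set $\cQ$.
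\end{proposition}

\begin{proof}
Let $\RG$ and $\RG_v$ be the cohomology complexes of $T_R$ over $K$, with ramification restricted to $S\cup\cQ$, and over $K_v$. Write $(\cdot)^\ast=\RHom_R(\cdot,R)$. As $K$ is totally imaginary, these complexes are perfect and commute with $\otimes^{\mathbf L}_RN$. Local and global duality \cite[\S\S4.2, 5.2, 5.4]{Nek06}, composed with $b\mapsto b^\tau$, give $\RG_{\bar v}\cong\RG_v^\ast[-2]$ and an exact triangle
\[
\RG\to\textstyle\bigoplus_v\RG_v\to\RG^\ast[-2],
\]
whose second map is dual to the first. Here $v$ runs over the primes above $S\cup\cQ$.

Since $H^0(\RG_v)=0$, the perfect complex $U_v^+=U_v[-1]$ maps canonically to $\RG_v$. Let $U_v^-$ be the cone. For marked $v$, define $U_{\bar v}^\pm=(U_v^\mp)^\ast[-2]$. Above $S\smallsetminus S_0$ the same relation holds by Tate's local duality for abelian varieties. Put $C=\Cone(\RG\to\bigoplus U_v^-)[-1]$. The octahedral axiom gives
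\[
C\cong\Cone\bigl(\textstyle\bigoplus U_v^+\to\RG^\ast[-2]\bigr)[-1]\cong C^\ast[-3].
\]

As $H^1(\RG_v)/A_v$ is torsion-free, $\bigoplus U_v^+$ has $H^2=D^\vee$ and no higher cohomology. Therefore $\bigoplus U_v^-\otimes^{\mathbf L}N=\RHom_R(\bigoplus U_v^+,N)[-2]$ has no cohomology in negative degrees, and has $H^0=\Hom_R(D^\vee,N)$. The group $H^0(K,T_N)$ injects into this, because $U_v^-=\RG_v$ for a marked $v$ above $\cQ$. So $C\otimes^{\mathbf L}N$ has no cohomology in degrees $\le0$, and we obtain (ii) with $H^1(C\otimes^{\mathbf L}N)$ as third term.

Taking $N=\F$ and using self-duality, we see that the minimal model of $C$ is $R^s\xrightarrow{M}R^s$, in degrees $1$ and $2$. Its uniqueness gives (i). For $N=R$, the local conditions are $U_v$ at the marked primes and $A_v$ elsewhere, so (iii) is a Poitou--Tate sequence. Finally, the formation of $U_v^+$ commutes with passage to quotients of $G$, by cohomological triviality.
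\end{proof}

Put $X=\coker M^t$, so that $\ker(M\mid N^s)=\Hom_R(X,N)$. Note that $\ker M=\Sel(R)$. Let $X_\tors$ be the $\cO$-torsion of $X$.

\begin{corollary}\label{cor:bottom}
Suppose that $L=K$, that $A(K)$ has $\cO_E$-rank one and that $\Sha(A/K)$ is finite. Put $j=\ell\bigl((A(K)\otimes\cO)/\ker M\bigr)$. Then $X$ has rank one and
\[
\ell(X_\tors)=\ell\bigl(\Sha(A/K)[\P^\infty]\bigr)+2\ell(D)-2j.
\]
\end{corollary}

\begin{proof}
By (iii), the quotient of $\Sel(\cO^\vee)$ by its divisible part has length $\ell(\Sha(A/K)[\P^\infty])+\ell(D)-j$. Let $t=\ell(A(K)[\P^\infty])$. By (ii), the map $X^\vee\to\Sel(\cO^\vee)$ is onto, with kernel of length $\ell(D)-t$. On divisible parts it is $\ker M\otimes E_\P/\cO\to A(K)\otimes E_\P/\cO$, whose kernel has length $j-t$.
\end{proof}

\begin{corollary}\label{cor:cyclic}
Let $\delta,t\in R$. If $\delta D=0$ and $tX_\tors$ lies in a cyclic submodule of $X_\tors$, then $\delta^4t^2X_\tors=0$.
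\end{corollary}

\begin{proof}
Let $Y'$ and $Y''$ be the torsion submodules of $\Sel(R^\vee)^\vee$ and $\Sel_{\P^\infty}(A/L)^\vee$. By (ii) and (iii), there are an injection $Y'\to X_\tors$ and a surjection $Y'\to Y''$, with cokernel and kernel killed by $\delta$. So $\delta tY''$ lies in a cyclic submodule of $Y''$. The module $Y''$ is dual, hence isomorphic, to that of Lemma \ref{lem:CT}, in which cyclic submodules are isotropic. Thus $\delta^2t^2Y''=0$.
\end{proof}

\section{Modular abelian varieties and Heegner points}\label{sec:modular}

\subsection{Heegner points}\label{sec:heegner}
We work in the setting of \cite{Nek07} and \cite[\S3]{MMZ}. Thus $N_H^\ast$ is a Shimura curve of any level $H$, the field $K$ embeds in its quaternion algebra, and $x$ is any CM point by $K$. Let $\Pi\colon N_H^\ast\to\Jac(N_H^\ast)\to A$ be the parametrisation of \cite[(1.19)]{Nek07} and put $y_K=\Tr_{K(x)/K}\Pi(x)$.

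All but finitely many primes of $F$ are \emph{allowed} in the sense of \cite[Definition 3.6]{MMZ}. They are unramified in $K$ and of good reduction, and we write $a_\fl=\Tr\rho(\Frob_\fl)$. For a product $\fn$ of allowed primes there is a CM point $x(\fn)$, whose field of definition contains the ring class field $K[\fn]$ \cite[Proposition 3.8]{MMZ}. Put $y[\fn]=\Tr_{K(x(\fn))/K[\fn]}\Pi(x(\fn))$. Let $u_0$ be the integer $u(0)$ of \cite[Definition 3.9]{MMZ}; for classical Heegner points it is $[\cO_K^\times:\Z^\times]$. If $\fn\ne(1)$ and $\fl\nmid\fn$ is allowed and splits as $\lambda\bar\lambda$, then \cite[Proposition 3.11]{MMZ} gives
\begin{equation}\label{eq:norm}
\begin{aligned}
u_0\Tr_{K[\fl]/K}y[\fl]&=(a_\fl-2)y_K,\\
\Tr_{K[\fn\fl]/K[\fn]}y[\fn\fl]&=(a_\fl-\Frob_\lambda-\Frob_\lambda^{-1})y[\fn].
\end{aligned}
\end{equation}
Until the end of Section \ref{sec:core} we assume that $y_K$ is not torsion.

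\begin{lemma}\label{lem:finite}
The representation $V$ is absolutely irreducible over $K$, the group $A(K)$ has $\cO_E$-rank one, and $\Sha(A/K)$ is finite.
\end{lemma}

\begin{proof}
Let $f$ be the Hilbert newform attached to $A$. By \cite[Theorems 1.2 and 1.3]{YZZ}, the function $L(f/K,s)$ has root number $-1$ and non-zero central derivative. By Faltings' theorem, $V$ is absolutely irreducible over $F$. If it were not so over $K$, it would be isomorphic to its twist by the character of $K/F$. Then $L(f/K,s)=L(f,s)^2$ could not have a simple zero. In particular, $A$ does not acquire complex multiplication over $K$. Under this condition, \cite[Theorem 3.2]{Nek07} states that $A(K)/\cO_Ey_K$ and $\Sha(A/K)$ are finite.
\end{proof}

\subsection{Auxiliary characters}
Let $\Kum$ be the field generated by all $p$-power roots of all elements of $K$. Fix $g_1\in G_K$ whose $p$-adic cyclotomic character is an integer $n_0>1$. Conjugation by $g_1$ is the $n_0$-th power map on the abelian group $\Gal(\Kum/K(\mu_{p^\infty}))$.

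\begin{lemma}\label{lem:g0}
There is $g_0\in G_{\Kum}$ such that no eigenvalue of $\rho(g_0)$ is a root of unity.
\end{lemma}

\begin{proof}
Let $J\subseteq J'$ be the subgroups of $G_{\Kum}$ and $G_{K(\mu_{p^\infty})}$ which fix $A[p^2]$. They are normal in $G_F$. An element of $\rho(J')$ has determinant $1$ and is congruent to $1$ modulo $p^2$, so it is unipotent if one of its eigenvalues is a root of unity. A normal subgroup of $G_F$ which acts unipotently on $V$ acts trivially, by irreducibility. So, if the lemma fails, then $\rho(J)=1$. For $g\in J'$, the matrix $\rho(g)$ is then conjugate to $\rho(g)^{n_0}$, and its eigenvalues are roots of unity. Hence $\rho(J')=1$. This contradicts Ribet's theorem \cite{Rib81} that an abelian variety has finite torsion over the cyclotomic extension of a number field.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $\Sigma$ be a finite $\tau$-stable set of primes of $K$ which generates the class group. Let $\sigma\in G_K$ fix the $p^\nu$-th roots of all elements of $\cO_{K,\Sigma}^\times$, and let $K'/F$ be a finite Galois extension containing $K$ and these roots. Then there are infinitely many split primes $\fl=\lambda\bar\lambda$, each with a place $\tilde\lambda\mid\lambda$ of $\bar K$ and a character $\theta\colon\Gal(K[\fl]/K)\to\Z/p^\nu\Z$, such that:
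\begin{enumerate}[label=(\roman*)]
\item the Frobenius at $\tilde\lambda$ agrees with $\sigma$ on $K'$;
\item $\theta$ is trivial on the decomposition groups at $\Sigma$;
\item $\zeta_{p^\nu}^\theta$ is the Kummer character of a uniformiser on the inertia groups at both $\tilde\lambda$ and $\tau\tilde\lambda$;
\item if $v\notin\Sigma$, $v\cO_{K,\Sigma}=(\alpha_v)$ and $\beta\in K'$ is a $p^\nu$-th root of $\alpha_v/\bar\alpha_v$, then $\zeta_{p^\nu}^{\pm\theta(\Frob_v)}=\sigma(\beta)/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tilde\lambda$ outside $\Sigma$, unramified in $K'$ and satisfying (i), by Chebotarev's theorem. The quotient of the id\`ele class group by the local groups at $\Sigma\cup\infty$ and by the units away from $\lambda$ is $\cO_{K,\lambda}^\times/\cO_{K,\Sigma}^\times$. The $p^\nu$-th power residue symbol at $\lambda$ factors through it. This gives $\eta\colon G_K\to\Z/p^\nu\Z$, unramified outside $\lambda$, which satisfies (ii), and satisfies (iii) at $\tilde\lambda$. Put $\theta(g)=\eta(g)-\eta(g^\tau)$. This character is trivial on the id\`eles of $F$, so it is a ring class character of conductor $\fl$. Property (iii) holds at $\tau\tilde\lambda$ because $\tau$ inverts $\zeta_{p^\nu}$. Property (iv) is Artin reciprocity for $\alpha_v/\bar\alpha_v$.
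\end{proof}

We call such a $\theta$ an \emph{auxiliary character} of conductor $\fl$ and level $\nu$. Note that $N\fl\equiv1\bmod p^\nu$.

\section{Bounding $\Sha(A/K)[\P^\infty]$}\label{sec:core}

The goal of this section is the following result.

\begin{theorem}\label{th:core}
There is a $\P$-isogeny $\phi\colon A\to A'$ with cyclic kernel such that
\[
\ell\bigl(\Sha(A'/K)[\P^\infty]\bigr)+\Tam_{S_0}(A')+2\ord_\P(u_0)\le2m(A')-2k(\phi).
\]
\end{theorem}

Fix $S$ as in Section \ref{sec:selmer}, containing all the primes which are not allowed, and mark a prime above each prime of $S_0$. Fix a non-principal ultrafilter on the integers $n\ge1$. The symbol $\lim$ and the words \emph{almost all $n$} refer to it, and sequences need only be defined for almost all $n$. Put $\Lambda_d=\cO[[\Z_p^d]]$, with maximal ideal $\fm$ and standard group elements $\gamma_1,\dots,\gamma_d$.

\subsection{Choosing the first variable}
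Let $\Sigma$ be as in Lemma \ref{lem:theta}, containing the primes above $S\smallsetminus S_0$ and none above $S_0$. By Kummer theory, $G_{K(\mu_{p^\infty})}$ has open image in $\Hom(J,\Z_p(1))$ for every finitely generated group $J\subseteq K^\times$. So one of its elements fixes the $p$-power roots of $\cO_{K,\Sigma}^\times$ and has non-zero Kummer character on each $\alpha_v/\bar\alpha_v$ with $v$ above $S_0$. Multiply $g_0$ by a positive power of this element which is close to $1$. The product has the same properties, and its trace on $V$ is not $2$.

Apply Lemma \ref{lem:theta} to this product, with $\nu=n$ and $K'$ large. We obtain auxiliary characters $\theta_{1,n}$ of conductors $\fl_{1,n}\notin S$, locally trivial above $S\smallsetminus S_0$, such that
\begin{equation}\label{eq:first}
\lim a_{\fl_{1,n}}\neq2,\qquad\lim\theta_{1,n}(\Frob_v)\ne0\quad\text{for all $v$ above $S_0$}.
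\end{equation}
These characters are now fixed. Until Section \ref{sec:end} we also fix a height one prime $\q$ of $\Lambda_1$.

\begin{lemma}\label{lem:sigma}
There are $\sigma_n\in G_{\Kum}$ such that $\lim\bigl(\Tr\rho(\sigma_n)-\gamma_1^{\theta_{1,n}(\sigma_n)}-\gamma_1^{-\theta_{1,n}(\sigma_n)}\bigr)\notin\q$.
\end{lemma}

\begin{proof}
If $\gamma_1$ is a root of unity modulo $\q$, then $\q\ne(\pi)$ and we take $\sigma_n=g_0$. Otherwise, let $\iota_n$ be an inertia element above $\fl_{1,n}$ with $\theta_{1,n}(\iota_n)=1$, and take $\sigma_n=\iota_n^{n_0}g_1\iota_n^{-1}g_1^{-1}$. Then $\rho(\sigma_n)=1$, and the limit is a unit times $(\gamma_1^{n_0-1}-1)^2$.
\end{proof}

\subsection{Families and compatibility properties}
Write $\Lambda=\Lambda_d$ and $\fQ=(\q,\gamma_2-1,\dots,\gamma_d-1)\subseteq\Lambda$.

\begin{definition}
A \emph{family} in $d$ variables is a sequence of tuples $\chi_n=(\theta_{1,n},\dots,\theta_{d,n})$ of auxiliary characters, beginning with the fixed one. They have distinct conductors $\fl_{i,n}\notin S$ and levels tending to infinity, and for $i\ge2$ we require:
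\begin{enumerate}[label=(\alph*)]
\item $\theta_{i,n}$ is locally trivial above $S$ and above $\fl_{1,n},\dots,\fl_{i-1,n}$;
\item $P_i=\lim(a_{\fl_{i,n}}-\varphi_{i,n}-\varphi_{i,n}^{-1})\notin\fQ$, where $\varphi_{i,n}$ is the image of the Frobenius at $\lambda_{i,n}$ under the first $i-1$ characters.
\end{enumerate}
An \emph{extension} of a family is a family obtained by adding one variable. We denote the objects attached to it by a prime.
\end{definition}

Extensions exist, by Lemmas \ref{lem:theta} and \ref{lem:sigma}. Given a family, let $L_n$ be the field cut out by $\chi_n$. Its Galois group over $K$ is the product of the images of the $\theta_{i,n}$, as inertia shows. Apply Section \ref{sec:selmer} to $L_n$, with $\cQ=\{\fl_{1,n},\dots,\fl_{d,n}\}$, to obtain $R_n$, $D_n$, $\Sel_n$ and $M_n$.

The rings $R_n$ are quotients of $\Lambda$ by ideals tending to zero, so a sequence of elements of $R_n$ has a limit in $\Lambda$. By Proposition \ref{prop:matrix}(ii) for $N=\F$, the size of $M_n$ is bounded, since the number of auxiliary primes is fixed. Put
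\[
\bM=\lim M_n,\qquad X=\coker\bM^t.
\]
Property (i) of that proposition passes to $\bM$. For a finite $\Lambda$-module $N$, let $\cS(N)\subseteq\mathcal H(N)$ be the ultraproducts of the groups $\Sel_n(N)\subseteq H^1(K,T_N)$, where $G_K$ acts on $N$ through $\chi_n$. For finitely generated $N$, take the inverse limit over the quotients $N/\fm^jN$. The traces $y_n$ of $y[\fl_{1,n}\cdots\fl_{d,n}]$ to $L_n$ define a class $\by\in\mathcal H(\Lambda)$.

\begin{proposition}\label{prop:family}
\begin{enumerate}[label=(\roman*)]
\item There are $\delta_n\in R_n$ with $\delta_nD_n=0$ and $\delta=\lim\delta_n\notin\fQ$. Hence $\cS(N)_\fQ=\Hom_\Lambda(X,N)_\fQ$, functorially in $N$, and $\by\in\cS(\Lambda)_\fQ$.
\item For an extension, $X'_{\fQ'}/(\gamma_{d+1}-1)\cong X_\fQ$, and $\by'$ specialises to $P_{d+1}\by$.
\item If $d=1$, then $\by$ comes from a vector in $\ker\bM$. Its augmentation is the limit of the vectors given by $\Tr_{L_n/K}y_n\in\Sel_n(\cO)$.
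\item $X$ has rank one and $\by\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:first} and condition (a), there is a constant $c_0$ such that the summands of $D_n$ above $S_0$ and $\fl_{1,n}$ are killed by both $p^{c_0}$ and $\gamma_1^{p^{c_0}}-1$, for almost all $n$. One of these elements is outside $\q$. For $i\ge2$, the summand above $\fl_{i,n}$ is killed by the characteristic polynomial of Frobenius evaluated at $\varphi_{i,n}^{\pm1}$, whose limit is a unit times $P_i$. Let $\delta_n$ be the product of these elements, and apply Proposition \ref{prop:matrix}(ii) and (iii).

(ii) Let $N$ be a finite $\Lambda$-module. The groups $\Sel_n(N)$ and $\Sel'_n(N)$ have the same local conditions, except above $\fl_{d+1,n}$. There, inflation-restriction shows that $P_{d+1}^2$ kills the local $H^1$ for almost all $n$. So $\cS(N)_\fQ=\cS'(N)_\fQ$ for all finitely generated $N$. Now use (i), Yoneda's lemma and \eqref{eq:norm}.

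(iii) Fix $j$. For large $n$, the norm from $L_n$ to its layer of degree $p^j$ lies in the ideal $(p^{c_0},\gamma_1^{p^{c_0}}-1)$, so it kills $D_n$. By Proposition \ref{prop:matrix}(iii), the trace of $y_n$ to this layer lies in the kernel of the image of $M_n$. Take the limit over $n$ and then over $j$.

(iv) Let $d=1$. By \eqref{eq:norm} and \eqref{eq:first}, the points $\Tr_{L_n/K}y_n$ have bounded index in $A(K)\otimes\cO$, so $\by\neq0$. By Corollary \ref{cor:bottom}, the augmentation of $M_n$ has a minor of size $s-1$ of bounded valuation. So $\bM$ has corank one. The general case follows from (ii).
\end{proof}

The ring $\Lambda$ is factorial, so $\ker\bM=\Lambda\bz$ for a vector $\bz$ with coprime entries. Write $\by=h\bz$ with $h\in\Lambda_\fQ$. As $\bM^t=Z\bM Z'$, the kernel of $\bM^t$ is generated by $Z'^{-1}\bz$. So the adjugate of $\bM$ is $c\,\bz\,(Z'^{-1}\bz)^t$ for some non-zero $c\in\Lambda$. Writing $I(\cdot)$ for the ideal generated by the entries of a vector, we obtain
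\begin{equation}\label{eq:fitt}
I(\by)^2=h^2I(\bz)^2,\qquad\Fitt_1(X)=c\,I(\bz)^2.
\end{equation}
For a height one prime $\p\subseteq\fQ$ of $\Lambda$, put
\[
B=\Lambda/\p,\qquad\kappa=\operatorname{Frac}B,\qquad\cV_\p=\cS(B)\otimes_B\kappa=\Hom_\Lambda(X,\kappa).
\]
The vector $\bz$ is non-zero in $\cV_\p$, and $c\notin\p$ if and only if $\dim\cV_\p=1$.

\subsection{Pairing and Galois extensions}
Let $d\ge2$ and let $\p$ be as above. Let $\GG=\prod_nG_K$. Taking limits gives homomorphisms $\rho\colon\GG\to\GL(T)$ and $\chi\colon\GG\to\Z_p^d$. Let $\HH$ be their common kernel; it is stable under $g\mapsto g^\tau$. Since $\p$ has height one, it does not contain both $\gamma_1^2-1$ and $\gamma_2^2-1$. So inertia provides $\iota\in\GG$ such that
\begin{equation}\label{eq:iota}
\rho(\iota)=1,\qquad t:=\chi(\iota)\bmod\p\ \text{ satisfies }\ t^2\neq1.
\end{equation}

By a diagonal argument, a class $a\in\mathcal H(B)$ is represented by cocycles $a_n$ with values in $T\otimes B/\fm^{\nu_n}$, for any sequence $\nu_n$ which tends to infinity slowly enough. Their limit is a cocycle $a\colon\GG\to T\otimes B$. Its restriction to $\HH$ is a $\GG$-equivariant homomorphism which depends only on the class.

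\begin{lemma}\label{lem:res}
Restriction to $\HH$ is injective on $\mathcal H(B)\otimes\kappa$.
\end{lemma}

\begin{proof}
Suppose that $a$ vanishes on $\HH$. Since $\iota$ is central in $\GG/\HH$, we have $(t-1)a(g)=(g-1)a(\iota)$ for all $g\in\GG$. Modulo any fixed power of $\fm$, this identity holds on all of $G_K$ for almost all $n$; otherwise we could form $g$ from counterexamples. Thus $(t-1)a=0$.
\end{proof}

Let $B[\epsilon]$ be the dual numbers, viewed as a $\Lambda'$-algebra by $\gamma_{d+1}\mapsto1+\epsilon$. Say that $a\in\cS(B)$ is \emph{liftable} if, for every extension of the family, $\beta a$ lifts to some $\tilde a\in\cS'(B[\epsilon])$ for some non-zero $\beta\in B$. Put $q(x,y)=e(x,\tau y)$. This form is perfect, and it is symmetric because $\det\rho(\tau)=-1$.

\begin{proposition}\label{prop:key}
Let $a,b\in\cS(B)$, with $a$ liftable. Then
\begin{equation}\label{eq:key}
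q(a(g),b(g'))=q(a(g'),b(g))\qquad\text{for all }g,g'\in\HH.
\end{equation}
The same holds if $e$ is replaced by any $G_F$-equivariant $B(1)$-valued bilinear form on $T\otimes B$, provided that the lifts can be chosen so that $\tilde a\cup b^\tau$ has invariant zero above $S$ and above the $d$ auxiliary primes of the family.
\end{proposition}

\begin{proof}
For $e$ the last condition is automatic. Indeed, the new character is trivial at those primes, so both coefficients of $\tilde a$ satisfy the local conditions there. We write $e$ for the form in either case.

\textbf{Step 1: the choice of two extensions.} Let $\sigma=(\sigma_n)$ be as in Lemma \ref{lem:sigma}. Up to units, $\sigma-1$ and $\sigma^\tau-1$ have the same non-zero determinant on $T\otimes B$. We multiply $a$ and $b$ by it. Fix $g,g'\in\HH$ and put $\xi=gg'g^{-1}g'^{-1}$. Let $\nu=\nu_n$ tend to infinity so slowly that the following hold with $N=B/\fm^\nu$ at the index $n$, which we omit:
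\begin{itemize}
\item $a$ and $b$ are cocycles with classes in $\Sel(N)$, and $a\cup b^\tau$ is everywhere locally trivial;
\item $g$ and $g'$ fix $\mu_{p^\nu}$, and have trivial image over $N$ under $\rho$ and under $\chi$;
\item $a(\sigma)=(\sigma-1)m$ and $a(\sigma^\tau)=(\sigma^\tau-1)m'$ for some $m,m'\in T_N$, and similarly for $b$.
\end{itemize}
By the Hasse principle for the Brauer group, $a\cup b^\tau=df$ for a continuous cochain $f\colon G_K\to N(1)$. Choose a finite Galois extension of $F$ which contains $L_n$, $A[p^n]$ and $\mu_{p^\nu}$, and through which $a$, $b$, $f$ and the action on $T_N$ factor. Let $\Sigma$ be as in Lemma \ref{lem:theta}, containing the primes ramified in this field and those above $S$. Enlarge the field to a field $K'$ as in that lemma. The commutator $\xi$ fixes the $p^\nu$-th roots of all elements of $K$. So the lemma applies both to $\sigma$ and to $\sigma\xi$. As $n$ varies we obtain two extensions of the family, since $\xi\in\HH$ does not affect condition (b).

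\textbf{Step 2: the reciprocity law.} Consider the first extension, with character $\theta$ and primes $\lambda,\bar\lambda$. We claim that the quantity
\[
\Psi(\sigma)=e(m,b^\tau(\sigma))-f(\sigma)+e(m',b^\tau(\sigma^\tau))-f(\sigma^\tau)
\]
has limit zero in $B$. As $B$ is a domain, we may multiply $a,f,m,m'$ by $\beta$ and assume that $a$ itself lifts. Work modulo a fixed power of $\fm$, for almost all $n$. The lift is a cocycle $a+\epsilon a_1$, with $da_1=-\theta\cup a$. Hence
\[
\omega=a_1\cup b^\tau-\theta\cup f
\]
is a $2$-cocycle. At $v\in\Sigma$ we have $\theta=0$, so $\omega=a_1\cup b^\tau$. Its invariant vanishes, either by hypothesis or because both classes are unramified. At $v\notin\Sigma\cup\{\lambda,\bar\lambda\}$, the cocycle $\omega$ is unramified.

On the decomposition group at $\tilde\lambda$ we have $a=dm$, and
\[
\omega=(a_1-\theta\cup m)\cup b^\tau+\theta\cup(m\cup b^\tau-f).
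\]
Both brackets are cocycles, the second is unramified, and $b^\tau$ is a coboundary. By Lemma \ref{lem:theta}(iii), the invariant is $\pm\bigl(e(m,b^\tau(\sigma))-f(\sigma)\bigr)$, with a universal sign. At $\tau\tilde\lambda$ we obtain the same expression in $m'$ and $\sigma^\tau$, with the same sign. The sum of all invariants is zero, which proves the claim.

\textbf{Step 3: comparison.} The cocycles $a$ and $b$ vanish on $\xi$ and $\xi^\tau$. So Step 2 applies to the second extension with the same $m$ and $m'$, and $\Psi(\sigma\xi)=\Psi(\sigma)-f(\xi)-f(\xi^\tau)$. Therefore $\lim(f(\xi)+f(\xi^\tau))=0$. The relation $f(gg')=f(g)+f(g')-e(a(g),b^\tau(g'))$ gives
\[
f(\xi)=q(a(g'),b(g^\tau))-q(a(g),b(g'^\tau)).
\]
Let $\Omega(g,g')$ be the difference of the two sides of \eqref{eq:key}. We have shown that
\[
\Omega(g,g'^\tau)+\Omega(g^\tau,g')=0.
\]
Replacing $g$ by $\iota g\iota^{-1}$ multiplies the first term by $t$ and the second by $t^{-1}$. By \eqref{eq:iota}, both terms vanish.
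\end{proof}

By Lemma \ref{lem:res}, we may view $\cV_\p$ as a space of $\GG$-equivariant linear maps $\HH^{\mathrm{ab}}\otimes_\Z\kappa\to T\otimes\kappa$. The identity \eqref{eq:key} extends by bilinearity. If it holds and $a$ is surjective, then $b$ vanishes on $\ker a$, since $q$ is perfect. Hence
\begin{equation}\label{eq:endo}
b=u_b\circ a\quad\text{for a $q$-self-adjoint $u_b\in\End_{G_K}(T\otimes\kappa)$.}
\end{equation}

\subsection{Stable families}
Everything above applies to each stable lattice $T'\supseteq T$, with the same families and with the images of the Heegner points. As $V$ is irreducible, there are finitely many such lattices up to homothety. Fix representatives. To a family and a lattice we attach two non-negative integers, neither of which increases under extension.

The first is the $\q$-adic valuation of the image of $h$ in $(\Lambda_1)_\q$. By Proposition \ref{prop:family}(ii), $\bz'$ specialises to $\beta\bz$ for some $\beta\in\Lambda_\fQ$, and $h$ is a unit times $\beta$ times the specialisation of $h'$. So the valuation does not increase. If it stays the same, then $\beta$ is a unit.

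The second, used only when $\q=(\pi)$, is $\dim\cV_\pi$. The localisation of $\Lambda'/\pi$ at $(\gamma_{d+1}-1)$ is a discrete valuation ring. Over it, $X'$ has special fibre dual to $\cV_\pi$ and generic fibre dual to $\cV'_\pi$. So the dimension does not increase. If it stays the same, then $X'$ becomes free over this ring, and every element of $\cV_\pi$ lifts to it.

Call a family with $d\ge2$ \emph{stable} if the sum of all these integers, over our representatives, is minimal among such families. Extensions of a stable family are stable. For a stable family and any lattice, we have shown that $\bz$ is liftable modulo every height one prime $\p\subseteq\fQ$. If $\q=(\pi)$, then moreover every class in $\cS(\Lambda/\pi)$ has a non-zero multiple which lifts to $\cS'(\Lambda'/\pi)$, for every extension.

\begin{proposition}\label{prop:char0}
For a stable family and any lattice, $c$ is a power of $\pi$ times a unit of $\Lambda_\fQ$.
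\end{proposition}

\begin{proof}
Let $\p\subseteq\fQ$ be a height one prime other than $(\pi)$, and let $a\in\cV_\p$ be the image of $\bz$. By Lemma \ref{lem:finite}, the representation $T\otimes\kappa$ is absolutely irreducible over $K$. So $a$ is surjective, and every $u_b$ in \eqref{eq:endo} is a scalar. Thus $\dim\cV_\p=1$.
\end{proof}

\subsection{The prime $\pi$}
In this subsection $\q$ and $\p$ are generated by $\pi$, the family is stable, and $T$ denotes any of the lattices.

\begin{lemma}\label{lem:two}
We have $\dim\cV_\pi\neq2$.
\end{lemma}

\begin{proof}
Suppose otherwise. The vectors $\delta_ny_n\in\ker M_n$ have a non-zero limit. Write it as $\pi^iy$ with $\pi\nmid y$, and view $y$ as a linear form on $X$. Among the standard generators of $X$, choose $e_1$ with $\pi\nmid y(e_1)$, and then $e_2$ such that $e_1,e_2$ is a basis of $X\otimes\kappa$. The presentation of $X/(e_1,e_2)$ has a maximal minor $f$ with $\pi\nmid f$. The presentation of the torsion module $X/(e_1)$ has a maximal minor $\pi^{i'}g$ with $\pi\nmid g$.

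Fix $j$ and put $R=\cO[(\Z/p^j\Z)^d]$. Let $X_n$ be the cokernel of $M_n^t$ over $R$, and let $Y_n$ be its $\cO$-torsion. For almost all $n$, the vector $\delta_ny_n$ and the second minor are divisible over $R$ by $\pi^i$ and $\pi^{i'}$. We thus obtain analogues of $y,f,g$ for $X_n$, which converge to the images of the original ones. We denote them by the same letters. By Cramer's rule,
\[
fX_n\subseteq Re_1+Re_2,\qquad\pi^{i'}gX_n\subseteq Re_1.
\]
Put $\alpha=y(e_1)$ and $w=\alpha e_2-y(e_2)e_1\in\ker y$. The first inclusion gives $\alpha f\ker y\subseteq Rw$. The second gives $\pi^{i'}\alpha g\ker y=0$, so that $\alpha g\ker y\subseteq Y_n\subseteq\ker y$. Therefore $\alpha^2fgY_n$ lies in the cyclic submodule $R\alpha gw$ of $Y_n$. By Corollary \ref{cor:cyclic}, the element $\delta_n^4\alpha^4f^2g^2$ kills $Y_n$. As $\alpha X_n\subseteq Re_1+\ker y$, we conclude that
\[
\delta_n^4\alpha^6f^2g^3X_n\subseteq Re_1.
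\]
By compactness, this passes to the limit over $n$ and then over $j$. The limit of the multiplier is prime to $\pi$, so $e_1$ spans $X\otimes\kappa$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:line}
If $\dim\cV_\pi>1$, there is a $G_F$-stable line $\F w\subseteq\bar T$ such that every element of $\cV_\pi$ maps $\HH$ into $\kappa w$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:two}, we have $\dim\cV_\pi\ge3$. By stability, \eqref{eq:key} holds for all $a,b\in\cV_\pi$.

\textbf{Step 1: a line over $\kappa$.} Suppose that some $a$ is surjective. Then \eqref{eq:key} for $b$ and $b'$ shows that the self-adjoint maps $u_b$ and $u_{b'}$ commute. This is impossible, since commuting $2\times2$ matrices span a space of dimension at most two. So all elements of $\cV_\pi$ have rank at most one. The non-zero ones then have a common kernel or a common image, and a common kernel would again give $\dim\cV_\pi\le2$.

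Let $\kappa w$ be the common image. It is stable under $G_K$. Applying \eqref{eq:key} to two independent classes gives $e(w,\tau w)=0$, so it is stable under $G_F$. If some element of $G_F$ is not scalar on $\bar T$, then $\kappa w$ is one of its eigenspaces. It is then defined over $\F$, which is algebraically closed in $\kappa$, and we are done.

\textbf{Step 2: the scalar case.} Otherwise $p=2$, since $\tau$ is scalar. As the determinant is trivial, $G_F$ acts trivially on $\bar T$, and so $A(F)[\P]\neq0$. Suppose that $w=(1,\vartheta)$, with $\vartheta$ transcendental over $\F$. We shall apply Proposition \ref{prop:key} to the equivariant form $(x,y)\mapsto x_1y_1$. By the proof of Lemma \ref{lem:res}, each class in $\cV_\pi$ has the form $\alpha\otimes w$, where $\alpha$ is a class for the character $\chi$.

We first find $b\in\cS(B)$, non-zero in $\cV_\pi$, which is locally trivial above $S_0$ and above the auxiliary primes. Above $\fl_{i,n}$, the local cohomology is killed by $(\gamma_i-1)^2$. At $v$ above $S_0$, the $\chi_n$ converge to an unramified character with values in $B^\times$, which is non-trivial by \eqref{eq:first}. Its local $H^1$ has $B$-rank $0$ if $v\nmid2$, and $[K_v:\Q_2]$ if $v\mid2$. By \eqref{ass:S0}, the sum of these ranks is at most two. As $\dim\cV_\pi\ge3$, the class $b$ exists.

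Now let $a\in\cS(B)$, take any extension, and lift a multiple of $a$ to $\tilde a\in\cS'(\Lambda'/\pi)$. Step 1 applies to the extension, and gives a line $\kappa'w'$. Let $v$ lie above $S\smallsetminus S_0$. The Kummer image $\mathcal L\subseteq H^1(K_v,\F)\otimes\bar T$ is isotropic for $e$. The localisations of $\tilde a$ and $b^\tau$ lie in $\mathcal L\otimes\kappa'$, and have the form $\alpha_v\otimes w'$ and $\beta_v\otimes w$. We claim that $\alpha_v\cup\beta_v=0$.

If $\kappa'w'\ne\kappa'w$, this follows from isotropy. Otherwise, consider the space of $\alpha$ such that $\alpha\otimes w\in\mathcal L\otimes\kappa'$. It has a basis of vectors which are polynomials in $\vartheta$ over $\F$. For two such vectors and independent variables $\vartheta,\vartheta'$, isotropy gives $(\vartheta-\vartheta')\,\alpha(\vartheta)\cup\beta(\vartheta')=0$. Cancel the first factor and put $\vartheta'=\vartheta$ to obtain the claim.

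The hypothesis of Proposition \ref{prop:key} therefore holds for the new form. Its conclusion says that every $a$ is proportional to $b$, which is a contradiction.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:core}]
Take $\q=(\pi)$ and a stable family. We construct lattices $T=T_0\subset T_1\subset\cdots$, and write $\bz_i$ and $h_i$ for the objects attached to $T_i$. If $\dim\cV_\pi>1$ for $T_i$, let $T_{i+1}=T_i+\pi^{-1}\cO w$, where $w$ lifts the vector of Proposition \ref{prop:line}. The corresponding isogeny and its dual preserve identity components, so the inclusion respects all local conditions. By Lemma \ref{lem:res}, it induces the zero map on $\cV_\pi$. So it sends $\bz_i$ to a multiple of $\pi\bz_{i+1}$, and
\[
\ord_\pi h_{i+1}\ge\ord_\pi h_i+1.
\]
On the other hand, replacing a lattice by $\pi^{-1}$ times itself takes two steps and raises $\ord_\pi h$ by exactly one. Hence the $T_i$ are pairwise non-homothetic, and the process stops at some $T_k$. The quotient $T_k/T$ is cyclic, since the path does not backtrack. Let $\phi\colon A\to A'$ be the corresponding isogeny. From now on, all objects refer to $A'$.

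We have $\pi^k\mid h$ and $\dim\cV_\pi=1$. By Proposition \ref{prop:char0}, the element $c$ is a unit in $\Lambda_\fQ$. So \eqref{eq:fitt} gives
\begin{equation}\label{eq:inclusion}
I(\by)^2\subseteq\pi^{2k}\Fitt_1(X)
\end{equation}
in $\Lambda_\fQ$. By Proposition \ref{prop:family}(ii), the same inclusion holds for the one-variable family in $(\Lambda_1)_\q$. For $\q\ne(\pi)$ we reach the same conclusion from a stable family for $\q$, since $\pi$ is then a unit.

Now work with the one-variable family. By Proposition \ref{prop:family}(iii) we have $h\in\Lambda_1$, and we have just shown that $h^2/(\pi^{2k}c)$ is integral at every height one prime. It therefore lies in $\Lambda_1$, and \eqref{eq:inclusion} holds in $\Lambda_1$ itself.

Apply the augmentation. Let $\bar M_n$ be the augmentation of $M_n$, put $\bar y_n=\Tr_{L_n/K}y_n$, and write $\fl=\fl_{1,n}$. Both ideals have non-zero image, so for almost all $n$ we obtain
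\[
2\ell(\ker\bar M_n/\cO\bar y_n)\ge2k+\ell\bigl((\coker\bar M_n^t)_\tors\bigr).
\]
By Corollary \ref{cor:bottom}, with $D$ the module for $L=K$, this means that
\[
2\ell\bigl((A'(K)\otimes\cO)/\cO\bar y_n\bigr)\ge2k+\ell\bigl(\Sha(A'/K)[\P^\infty]\bigr)+2\ell(D).
\]
By \eqref{eq:norm}, the left side is $2m(A')+2\ord_\P(a_\fl-2)-2\ord_\P(u_0)$. Also $2\ell(D)=\Tam_{S_0}(A')+2\ord_\P(a_\fl-1-N\fl)$. By \eqref{eq:first}, the two terms involving $\fl$ agree for almost all $n$.
\end{proof}

\section{Residual representation}\label{sec:residual}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:bound}]
The inequality follows from Theorem \ref{th:core} and Lemma \ref{lem:isogeny}. The identity isogeny shows that the maximum is at least $-\Tam_{S_0}(A)$. If $A[\P]$ is simple, the only $\P$-isogenies are the maps $A\to A/A[\P^j]$. They have $r=0$ and preserve $\Tam_{S_0}$, so equality holds. If $F=\Q$, then $\ell(\coker\Lie\phi)\le2k(\phi)$, because $\hat\phi\phi$ is the quotient by $A[\P^{k(\phi)}]$. When $S_0$ contains the bad primes, \eqref{eq:r} again gives equality.
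\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
By \eqref{ass:triv}, no variety $\P$-isogenous to $A$ has a non-zero $K$-rational $\P$-torsion point. So $y_K$ is not torsion, and Lemma \ref{lem:finite} gives $A(K)\otimes\cO=\cO y_K$. For any $\P$-isogeny $\psi\colon A\to A'$, the map $\hat\psi$ is injective on $A'(K)\otimes\cO$, whence $m(A')\le k(\psi)$. If $k(\psi)\le j$, Lemma \ref{lem:isogeny} therefore gives
\[
\ell\bigl(\Sha(A/K)[\P^j]\bigr)\ge\ell\bigl(\Sha(A/K)[\psi]\bigr)\ge r(\psi)-k(\psi).
\]

For the reverse inequality, let $\phi\colon A\to A'$ be given by Theorem \ref{th:core} with $S_0=\emptyset$, and put $k=k(\phi)$. Since $m(A')\le k$, that theorem forces $m(A')=k$ and $\Sha(A'/K)[\P^\infty]=0$. Hence $\Sel_{\hat\phi}=0$ and $\Sha(A/K)[\P^\infty]=\Sha(A/K)[\phi]$. In particular we may assume that $j\le k$.

Let $\phi_j\colon A\to A_j$ be the quotient by $\ker\phi\cap A[\P^j]$. As $\ker\phi$ is cyclic, $k(\phi_j)=j$. The isogeny $A_j\to A'$ embeds $\ker\hat\phi_j$ in $\ker\hat\phi$. By \eqref{ass:triv}, it induces an injection $\Sel_{\hat\phi_j}\to\Sel_{\hat\phi}$. Thus $\Sel_{\hat\phi_j}=0$, which means that $m(A_j)=j$ and $\Sha(A_j/K)[\hat\phi_j]=0$. It follows that $\Sha(A/K)[\P^j]=\Sha(A/K)[\phi_j]$. By Lemma \ref{lem:isogeny}, this has length $r(\phi_j)-j$.
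\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanishing}]
It suffices to check \eqref{ass:triv}. By Clifford's theorem, $A[\P]$ is semisimple over $K$. If it had a trivial factor, its $G_K$-invariants would be non-zero and $G_F$-stable. Then $G_F$ would act through $\Gal(K/F)$ and would have an eigenvector.
\end{proof}

\subsection{An example}

\begin{proof}[Proof of Theorem \ref{th:example}]
\textbf{Step 1: the parametrisation.} By \cite[Appendix A]{GY}, the genus three curve $Y=X_0^6(11)$ has equation
\[
y^2=-19x^8-166x^7-439x^6-166x^5+612x^4+166x^3-439x^2+166x-19.
\]
The involution $w_{66}$ is hyperelliptic. The involutions $w_2$ and $w_3$ send $(x,y)$ to $(-1/x,-y/x^4)$ and $\bigl(\frac{x+1}{x-1},\frac{-4y}{(x-1)^4}\bigr)$, in some order (see \cite[Remark 6.6]{PS}). The functions
\[
s=\frac{(x^2+1)^2}{x^3-x},\qquad v=\frac{y(x^2+1)(x^2-2x-1)}{(x^3-x)^2}
\]
identify $C=Y/\langle w_2,w_3\rangle$ with the curve $v^2=-s(s-4)(19s^2+166s+363)$. Putting $\xi=-1331s/(s-4)$, we obtain
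\[
C\colon\ \eta^2=\xi(\xi^2+1390\xi+3\cdot11^5),
\]
on which $w_{11}$ acts as $-1$. The minimal model of $C$ is the equation in the statement.

Let $H$ be the kernel, in the level group of $Y$, of the Legendre symbol modulo $17$ of the reduced norm. Then $N_H^\ast$ is $Y\otimes\Q(\sqrt{17})$, viewed as a curve over $\Q$. The difference of the maps from its two geometric components to $C$ gives $\Jac(N_H^\ast)\to A$. As $Y$ has no elliptic points, we may map a point $P$ of a component to $4P$ minus the canonical class.

The field $K$ has Hilbert class field $K(\sqrt{17})$. The primes $2$ and $3$ are inert in $K$, and $11$ is ramified, so $Y$ has eight points with CM by $\cO_K$. They are permuted freely, hence transitively, by the Atkin--Lehner group. Let $P$ be one of them and let $Q$ be its image in $C$; then $\xi(Q)\in\Q$. The prime of $K$ above $11$ is not principal, and its Frobenius acts on $P$ as $w_{11}$. So $Q\in A(K)$. For a CM point of $N_H^\ast$ above $P$, we get $y_K=\pm8Q$.

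\textbf{Step 2: indivisibility.} Modulo $19$, the curve $C$ becomes $\eta^2=\xi(\xi+1)(\xi+2)$. Both this curve and its quadratic twist have group of $\F_{19}$-points $\Z/2\Z\times\Z/10\Z$, and the group of $\F_{19^2}$-points is $(\Z/20\Z)^2$. As $\xi(Q)\in\Q$, the reduction of $Q$ is killed by $10$.

Suppose that $Q\in5A(K)$. Then the reduction is also killed by $4$, hence by $2$. So $P$ has the same reduction as a point of $Y$ above $C[2]$. Such a point is fixed by some $w_m$ with $11\mid m\mid66$, and has an endomorphism $\sqrt{-m}$. The common reduction is thus supersingular. Its endomorphism ring is an Eichler order of level $11$ in the definite quaternion algebra of discriminant $2\cdot3\cdot19$ \cite{Rib89}.

We now argue as in \cite{GZ}. The elements $(1+\sqrt{-187})/2$ and $\sqrt{-m}$ generate an order of reduced discriminant $187m-b^2>0$, for some $b\in\Z$. This number is a multiple of $66\cdot19$. Hence $11\mid b$, and it is a multiple of $11\cdot66\cdot19=13794$. But it is at most $187\cdot66=12342$. So $y_K\notin5A(K)$.

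\textbf{Step 3: the isogeny.} By V\'elu's formulas, $C$ is the quotient of $C'\colon y^2+xy=x^3+115x+561$ by the point $(-2,19)$ of order $5$, and this isogeny preserves the N\'eron differentials. The discriminants of $C$ and $C'$ are $-2\cdot3^2\cdot11^{10}$ and $-2^5\cdot3^{10}\cdot11^2$. The constituents of $A[5]$ are the twists of $\Z/5\Z$ and $\mu_5$ by $\Q(\sqrt{17})$, so \eqref{ass:triv} holds.

Let $\phi\colon A\to A'$ be the twist of the dual isogeny $C\to C'$. Then $\ell(\coker\Lie\phi)=2$. At the primes of $K$ above $2$ and $3$, the reduction is split multiplicative and $\Tam_v$ increases by one. Above $11$ it is non-split, since $C$ has split reduction and $17$ is not a square modulo $11$. The other primes do not contribute. So \eqref{eq:r} gives $r(\phi)=2-1+2=3$.

Finally, $C[5]$ is ramified at $2$ and $C'[5]$ is ramified at $11$, so neither is split. Thus $\phi$ is the only non-trivial cyclic $5$-power isogeny of $A$. By Theorem \ref{th:structure}, the group $\Sha(A/K)[5^j]$ has length two for all $j\ge1$.
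\end{proof}

\section{Anticyclotomic Iwasawa theory}\label{sec:iwasawa}

The following argument is the control argument of \cite[\S\S2--3]{MN}. The new input is that the relevant Tamagawa numbers are automatically prime to $\P$.

\begin{proof}[Proof of Theorem \ref{th:iwasawa}]
Put $G=\Gal(L/K)$ and $R=\cO[G]$. As $G$ is a $p$-group, $A(L)[\P]=0$. By Corollary \ref{cor:vanishing}, $\Sel_{\P^\infty}(A/K)\cong E_\P/\cO$. By Theorem \ref{th:bound}, the integer $u_0$ is prime to $p$ and $\Tam_v(A)=0$ for every $v$ which is split over $F$. Let $\alpha\in\cO^\times$ be the unit root of the characteristic polynomial of $\Frob_\p$, so that $\alpha+N\p/\alpha=a_\p$.

We claim that $H^1(K_v,A)[\P^\infty]\to H^1(L_w,A)$ is injective for all $w\mid v$. A prime $v\nmid\p$ has finite inertia group in $\bigcup_nK(x(\p^n))$, so it is unramified in $K_\infty$. If it is not split over $F$, its decomposition group is also finite, so $L_w=K_v$. If it is split, the kernel is a cohomology group of the $\P$-part of the group of components over the residue field of $w$, and this $\P$-part is zero. For $v\mid\p$, let $W^-$ be the unramified quotient of $W$ of corank one. As $\alpha\not\equiv1,\varepsilon(\p)$, we have $H^0(L_w,W^-)=0$. The Kummer images over $K_v$ and $L_w$ are then the kernels of the maps to $H^1(\cdot,W^-)$ (see \cite[\S1.7]{MN}), and restriction is injective on $H^1(K_v,W^-)$. This proves the claim.

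It follows that $\Sel_{\P^\infty}(A/L)^G\cong E_\P/\cO$. By Nakayama's lemma, $\Sel_{\P^\infty}(A/L)^\vee$ is a cyclic $R$-module.

By \cite[Proposition 3.11]{MMZ}, the points $\alpha^{-n}\bigl(\Pi(x(\p^n))-\alpha^{-1}\Pi(x(\p^{n-1}))\bigr)$, for $n\ge1$, are compatible under traces. Their trace $z\in A(L)\otimes\cO$ satisfies
\[
u_0\Tr_{L/K}z=\alpha^{-2}(\alpha-1)(\alpha-\varepsilon(\p))\,y_K.
\]
The right side is non-zero in $A(L)\otimes\F$, because $A(L)[\P]=0$. So the map $\F[G]\to A(L)\otimes\F$ defined by $z$ is injective on the socle, and hence injective. Thus $Rz$ is free over $R$ and saturated in $A(L)\otimes\cO$. The cyclic $R$-module $\Sel_{\P^\infty}(A/L)^\vee$ surjects onto $\Hom_\cO(A(L)\otimes\cO,\cO)$, which has $\cO$-rank at least $\#G$. This surjection is therefore an isomorphism of free $R$-modules of rank one. We conclude that $\Sha(A/L)[\P^\infty]=0$ and $A(L)\otimes\cO=Rz$.
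\end{proof}

\end{document}
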